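# Local Moves for Nearly Hamiltonian Non-crossing Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the non-crossing Hamiltonian paths and polygonalizations of a set of $n$ planar points can be transformed into each other one edge at a time, through non-crossing graphs that remain close to Hamiltonian. We give two ways to do this. For points in general position, $O(n^3)$ edge exchanges suffice, with every intermediate graph having maximum degree two and $n-1$ edges. These graphs differ from Hamiltonian paths only in that they may contain cycles. For arbitrary points, $O(n\log n)$ insertions and deletions suffice, with every intermediate graph consisting of $O(\sqrt n)$ disjoint paths. As a consequence, edge exchanges connect all non-crossing Hamiltonian paths through spanning trees with $O(\sqrt n)$ leaves. These results are relaxations of a conjecture of Akl, Islam, and Meijer, which remains open.

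## 1 Introduction

Can one simple polygon through a given set of points be turned into any other by small changes? Natural changes involving two or three edges are not enough [9, 11], and it is unknown whether any constant number of edges will do. For non-crossing Hamiltonian paths, Akl, Islam, and Meijer [3] conjectured that one edge is enough: for points in general position, any two such paths should be connected by repeatedly exchanging one edge for another. These questions matter because local moves are the usual basis for listing geometric structures and for generating them randomly. Lacking such moves, Eppstein [10] obtained output-polynomial listing algorithms by searching larger spaces, whose structures may omit most of the points.

We ask how little the space needs to be enlarged. A Hamiltonian path is a graph with three properties: it has $n-1$ edges, it has no cycles, and its degrees are at most two. Our main results show that relaxing any one of these properties lets single-edge moves connect all non-crossing Hamiltonian paths.

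- If cycles are allowed, the edge count and the degree bound can be kept exactly (Theorem 2).
- If $O(\sqrt n)$ edges may be missing, no cycles or higher degrees are needed (Theorem 4).
- If $O(\sqrt n)$ vertices may have higher degree, every intermediate graph can be a spanning tree (Corollary 5).

For point sets with a bounded number of convex layers, both $O(\sqrt n)$ bounds improve to $O(\log n)$. Deleting an edge from a polygonalization produces a Hamiltonian path, so the same moves also connect polygonalizations.

These results fall short of answering either question above. We do not prove the Akl–Islam–Meijer conjecture, and we do not find bounded-size moves that stay within the polygonalizations. The first result also gives no nontrivial bound on the number of cycles that it creates. However, the results apply to all point sets in general position, whereas the conjecture is known only for special ones.

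### 1.1 Related work

The conjecture holds for points in convex position [3], for wheel sets and generalized double circles [2], and for sets with two convex layers [13]. In the last case, a quadratic number of exchanges suffices [7]. The basic exchange, which joins an endpoint to another vertex and removes an edge at that vertex, is a geometric form of Pósa's rotation [16].

Local moves are known to connect several larger spaces. These include self-crossing tours [17], polygonal wraps that may visit points repeatedly [9], surrounding polygons [18], non-crossing spanning trees [6], and non-crossing spanning caterpillars [5]. The closest analogue of our first result is the theorem of Aichholzer, Brötzner, Perz, and Schnider [1] that edge exchanges connect the non-crossing matchings that miss exactly one point. Theorem 2 is the corresponding statement for degree two.

Our second result uses planar separators of a triangulation [14]. Separators have previously been applied to counting non-crossing structures [4, 15]. The corollary for trees uses the connectivity of edge-constrained spanning trees, due to Katoh and Tanigawa [12].

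## 2 Two systems of local moves

Throughout, $S$ is a set of $n\ge3$ points. It is in *general position* if no three of its points are collinear. A *non-crossing graph* on $S$ has vertex set $S$ and straight edges that neither pass through points of $S$ nor meet except at shared endpoints. In this section we state our results, leaving the constructions to later sections.

**Definition 1.** An *open cover* of $S$ is a non-crossing graph on $S$ with $n-1$ edges and maximum degree at most two. Equivalently, it consists of one path and any number of disjoint cycles. Its two *ends* are the ends of this path, and they coincide when the path is a single vertex. A *flip* removes one edge and inserts another.

**Theorem 2.** *If $S$ is in general position, any two open covers of $S$ are connected by $O(n^3)$ flips through open covers.*

*Proof.* Lemma 8 takes each open cover to a spiral path, and Lemma 9 connects any two spiral paths. Flips are reversible. ∎

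**Definition 3.** A *linear forest* is a graph whose components are paths, possibly single vertices. The *convex layers* of $S$ are obtained by repeatedly removing all points on the boundary of the convex hull. If there are $\ell$ layers, let
$$g(S)=\min(\sqrt n,\ \ell\log n).$$

**Theorem 4.** *Let $S$ be any point set, not necessarily in general position. Let each of $P$ and $Q$ be a non-crossing Hamiltonian path or a polygonalization of $S$. Then $P$ can be transformed into $Q$ by $O(n\log n)$ edge insertions and deletions, so that every intermediate graph is a non-crossing linear forest on $S$ with $O(g(S))$ components.*

*Proof.* Rotate the plane so that all $x$-coordinates are distinct. If $P$ or $Q$ is a cycle, delete one of its edges. Lemma 15 takes both paths to the path that visits $S$ from left to right. Follow the first transformation by the reverse of the second. ∎

**Corollary 5.** *If $S$ is in general position, any two non-crossing Hamiltonian paths of $S$ are connected by flips through non-crossing spanning trees with $O(g(S))$ leaves.*

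*Proof.* Every non-crossing forest $F$ extends to a triangulation, and hence to a non-crossing spanning tree. Katoh and Tanigawa [12] proved that any two non-crossing spanning trees containing $F$ are connected by flips through non-crossing spanning trees containing $F$.

Let $F_0,\dots,F_m$ be the sequence from Theorem 4, and extend each $F_i$ to a non-crossing spanning tree $T_i$. Then $T_0$ and $T_m$ are the two given paths. Both $T_i$ and $T_{i+1}$ contain the smaller of $F_i$ and $F_{i+1}$, so they are connected through trees containing that forest. A leaf of any such tree has degree at most one in the forest, and there are only $O(g(S))$ vertices of this kind. ∎

## 3 Flipping open covers

In a Hamiltonian path, joining an end to an interior vertex $v$ determines which edge at $v$ must be removed. In an open cover we may remove either one. We use this choice to push an end to the convex hull.

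### 3.1 Advancing an end

Assume that all $x$-coordinates are distinct. Fix an end $s$ of an open cover, reflecting the plane if necessary so that $s$ has no edge extending to its left. Call the other end $p$ the *free end*.

If $p\ne s$, then $p$ has exactly one edge, and its *heading* is the direction, left or right, opposite to that edge. If $p=s$, its heading is right. In either case, $p$ has no edge in the direction of its heading.

**Lemma 6.** *Suppose that $p$ heads right and is not the rightmost point. Then there is a point $v$ to the right of $p$ such that:*

1. *segment $pv$ is not an edge and crosses no edge; and*
2. *if $v$ has a leftward edge, it has an edge $vz$ with $z$ strictly to the left of $p$.*

*The same holds with left and right interchanged.*

*Proof.* Extend vertical walls up and down from every point until they meet an edge. This divides the plane into convex trapezoids, possibly triangular or unbounded. Because $p$ has no rightward edge, it lies in the relative interior of the left side of a single trapezoid $\Delta$. Because $p$ is not rightmost, $\Delta$ is bounded on the right. Its right side, which may degenerate to a point, contains a unique point $v\in S$. The open segment $pv$ is interior to $\Delta$, proving the first claim.

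If $v$ has a leftward edge, every trapezoid that meets $v$ from the left has an edge at $v$ as its top or bottom. Let $vz$ be such an edge for $\Delta$. It spans the width of $\Delta$, so $z$ is not to the right of $p$. Also $z\ne p$, because $p$ has no rightward edge. Therefore $z$ is strictly to the left of $p$. ∎

**Lemma 7.** *Within $2n^2$ flips, all keeping $s$ as an end, we can reach an open cover in which one of the following holds.*

- *(a) The free end is the rightmost point and heads right, or is the leftmost point and heads left.*
- *(b) The free end is to the left of $s$, and the segment joining them is not an edge and crosses no edge.*

*Proof.* Suppose that (a) fails, and take $v$ from Lemma 6. Call an edge at $v$ *backward* if it extends in the direction opposite to the heading of $p$. We distinguish three cases.

- **$v$ has a backward edge.** Insert $pv$ and remove the edge $vz$ supplied by Lemma 6.
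- **$v$ has no backward edge, and $v\ne s$.** Then $v$ has two edges, both extending forward. Insert $pv$ and remove either one of them, $vz$.
- **$v$ has no backward edge, and $v=s$.** Since $p\ne s$, the point $s$ has one edge, which extends right. This edge is not backward, so $p$ heads right. Thus (b) holds, and we stop.

The first two cases produce an open cover with ends $s$ and $z$. They also preserve the property that $s$ has no leftward edge. Indeed, if $p=s$, the new edge extends to the right. If $v=s$, the new edge replaces an edge on the same side of $s$.

To bound the number of flips, call a vertex a *turn* if it has two edges, both extending left or both extending right. Define the *span* of an edge to be the difference between the ranks of its endpoints in left-to-right order. Let
$$\Phi=n\cdot(\text{number of turns})+(\text{sum of edge spans}),$$
so that $0\le\Phi\le2n^2$.

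A flip does not make $p$ a turn, because $p$ had no edge in the direction of its heading. It does not make $z$ a turn, because $z$ becomes an end. In the first case, $v$ keeps the same number of edges on each side, and $pv$ has smaller span than $vz$. In the second case, $v$ ceases to be a turn, and the sum of spans increases by less than $n$. Therefore every flip decreases the integer $\Phi$. ∎

### 3.2 Putting the steps together

For a convex hull vertex $s$, define the *spiral path* from $s$ recursively. It goes from $s$ to its clockwise neighbor $t$ on the hull, and then follows the spiral path of $S\setminus\{s\}$ from $t$. When only two points remain, it joins them.

**Lemma 8.** *For $S$ in general position, every open cover can be transformed into a spiral path by $O(n^3)$ flips. If a hull vertex $s$ is already an end, we can reach the spiral path from $s$.*

*Proof.* If neither end is a hull vertex, apply Lemma 7. In case (a), the free end is now a hull vertex. In case (b), if there is still no end on the hull, insert the segment joining the two ends and remove an edge incident to a hull vertex. Thus we may assume that a hull vertex $s$ is an end.

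Let $t$ be its clockwise hull neighbor. Choose a point $o$ just outside the hull, near the midpoint of $st$, and on no line through two points of $S$. The two tangents from $o$ to the hull touch it at $s$ and $t$. The line through $o$ parallel to $st$ misses the hull. Apply a projective transformation sending that line to infinity and making the other lines through $o$ vertical. This preserves segments and crossings within the hull. After a reflection if necessary, $s$ is leftmost, $t$ is rightmost, and all $x$-coordinates are distinct.

Apply Lemma 7 in these coordinates. Case (b) is impossible because no point is to the left of $s$. The free end cannot be leftmost and head left, because when it equals $s$ it heads right. Therefore the free end reaches $t$. If $st$ is not already an edge, insert it and remove the old edge at $s$. This is a valid flip because $st$ is a hull edge.

Now $st$ is the only edge at $s$. Removing $s$ leaves an open cover of $S\setminus\{s\}$ in which the hull vertex $t$ is an end. Segment $st$ meets the hull of this smaller set only at $t$. Hence any flips of the smaller cover that keep $t$ as an end remain valid in the presence of $st$. Repeating the construction produces the spiral path from $s$ in fewer than $n$ stages, each using $O(n^2)$ flips. ∎

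**Lemma 9.** *For $S$ in general position, any two spiral paths are connected by $O(n^3)$ flips through open covers.*

*Proof.* Let their starting points be distinct hull vertices $s$ and $s'$. Every two hull vertices are the ends of some non-crossing Hamiltonian path [10]. By Lemma 8, a path with ends $s$ and $s'$ can be transformed into each of the two spirals. ∎

## 4 Rebuilding linear forests

We now drop the assumption of general position, retaining only distinct $x$-coordinates. Let $P$ be a non-crossing Hamiltonian path. We could replace $P$ by the left-to-right path in a single sweep, but this would leave a gap for every edge of $P$ crossing the sweep line. There may be linearly many such edges. Instead, we sweep a hierarchy of regions, each with few boundary edges.

### 4.1 Splitting a triangulation

Enclose $S$ in the interior of a triangle, choosing its three corners so that all $n+3$ points have distinct $x$-coordinates. Extend $P$ to a triangulation $T$ using all of these points. It has $2n+1$ triangles. The three auxiliary points serve only to define regions, and do not belong to our forests.

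We use the planar separator theorem [14]: the vertices of an $m$-vertex planar graph can be partitioned into sets $X,Y,Z$, with no edge between $X$ and $Y$, such that $|X|,|Y|\le2m/3$ and $|Z|\le\sqrt{8m}$.

**Lemma 10.** *Any set $A$ of $m\ge2$ triangles of $T$ can be partitioned into two sets, each of size at most $5m/6$, so that $O(\min(\sqrt m,\ell))$ edges are shared by triangles in different sets.*

*Proof.* We give one construction for each bound.

For the first, apply the separator theorem to the adjacency graph of the triangles in $A$, and combine $Z$ with the smaller of $X$ and $Y$. When $m\ge72$, both resulting sets have size at most $5m/6$. They share at most $3|Z|$ edges. For smaller $m$, any partition into two nearly equal sets suffices.

For the second, treat the auxiliary points as layer zero. Each point of $S$ is interior to the convex hull of its neighbors in $T$. It is not interior to the hull of its own and later layers, so it has a neighbor in an earlier layer. It follows that $T$ has a spanning tree of depth at most $\ell+1$.

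The edges outside this tree are dual to a spanning tree of the faces, including the outer face, with maximum degree three. Give each face in $A$ weight one and the other faces weight zero. At a weighted centroid of the dual tree, the heaviest branch has weight between $(m-1)/3$ and $m/2$. Cutting off this branch splits $A$ into two sets of size at most $(2m+1)/3\le5m/6$. These sets are separated by a fundamental cycle of the primal tree, which has at most $2\ell+3$ edges. ∎

### 4.2 Sweeping a region

**Definition 11.** For a nonempty set $A$ of triangles, let $\partial A$ be the set of edges incident to exactly one triangle of $A$, and let $R(A)$ be the interior of the union of these triangles. Extend vertical walls into $R(A)$ from the endpoints of the edges of $\partial A$, dividing it into $O(|\partial A|)$ open convex *cells*. When $A$ is the set of all triangles, use the whole enclosing triangle as a single cell instead.

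Let $M(A)$ be the graph obtained by joining the points of $S$ within each cell in left-to-right order.

**Observation 12.** *$M(A)$ is a non-crossing linear forest contained in $R(A)$. It has vertex set $S\cap R(A)$ and $O(|\partial A|)$ components.*

*Proof.* No point of $S\cap R(A)$ lies on a wall, because $x$-coordinates are distinct. Each path stays within its convex cell. An edge joins two points that are consecutive in that cell, so it does not pass through another point. ∎

**Algorithm 13 (converting a set $A$ of triangles).**

- If $A$ is a single triangle, delete any of its sides that are still present as edges of $P$.
- Otherwise, split $A$ into $A_1$ and $A_2$ by Lemma 10. Convert $A_1$, and then convert $A_2$.
- After these two calls, process the points $p\in S\cap R(A)$ from left to right. For each $p$, first delete its rightward edge in $M(A_1)\cup M(A_2)$, if there is one. Then insert its leftward edge in $M(A)$, if there is one.

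**Lemma 14.** *Algorithm 13 maintains a non-crossing linear forest on $S$. When the call on $A$ finishes, the part of this forest in $R(A)$ is $M(A)$.*

*Proof.* We use induction on the order in which calls finish. A single triangle has no point of $S$ in its interior, and its call only deletes edges.

For a larger set $A$, the recursive calls delete every edge of $P$ that is a side of a triangle in $A$. Edges inserted by calls on sets disjoint from $A$ do not meet $R(A)$. Thus, when the sweep begins, the graph within $R(A)$ consists of $M(A_1)$, $M(A_2)$, and isolated points on $\partial A_1\cap\partial A_2$. No edge joins this part of the graph to the rest.

Consider a vertical line separating the processed points from the unprocessed points. Within $R(A)$, the current edges are the edges of $M(A)$ entirely to its left and the edges of $M(A_1)\cup M(A_2)$ entirely to its right. These form two non-crossing linear forests separated by the line. Deleting before inserting preserves the same property while a point is processed. At the end of the sweep, exactly $M(A)$ remains. ∎

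### 4.3 Putting the bounds together

**Lemma 15.** *Applied to the set of all triangles, Algorithm 13 transforms $P$ into the left-to-right path using $O(n\log n)$ insertions and deletions. At every step, the forest has $O(g(S))$ components.*

*Proof.* The final graph is correct by Lemma 14. The sweep for a set $A$ processes at most $3|A|$ points, making at most two moves at each. The recursion has depth $O(\log n)$, and the sets at each depth are disjoint. This gives the bound on the number of moves.

Fix a moment of the algorithm. Let $B$ consist of the three sides of the enclosing triangle, together with the shared edges of the splits made by all calls currently on the recursion stack. The sizes of the sets in these calls decrease by a factor of at least $6/5$ at each level, so
$$|B|=O\!\left(\sum_{i=0}^{O(\log n)}\min\!\left(\sqrt{(5/6)^i n},\ \ell\right)\right)=O(g(S)).$$

Call a set *maximal finished* if its call has finished but its parent's call has not. These sets are disjoint, and each is a child of a set on the stack. All of their boundary edges therefore belong to $B$, and each edge of $B$ bounds at most two of them. By Observation 12, their forests have $O(|B|)$ components in total.

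If a sweep of $A$ is in progress, then also $\partial A\subseteq B$. The sweep retains a suffix of each path of $M(A_1)\cup M(A_2)$ and a prefix of each path of $M(A)$. Hence the paths created by the algorithm still contribute only $O(|B|)$ components.

Every other component is a subpath of $P$, possibly a single vertex. Consider an end $p$ of such a subpath that is not an end of $P$. It has lost an edge, so it is a corner of a converted triangle or of the single triangle currently being converted. Suppose that $p$ is not an endpoint of an edge of $B$. Then all triangles incident to $p$ belong to one maximal finished set, so $p$ lies on one of the paths already counted, a contradiction. Thus there are at most $2|B|+2$ remaining components, and the total is $O(g(S))$. ∎

## 5 Conclusions

We have connected all non-crossing Hamiltonian paths and polygonalizations by single-edge moves, allowing either additional cycles or $O(\sqrt n)$ missing edges. It remains open whether the number of missing edges in Theorem 4 can be made constant, or even polylogarithmic. Planar separators alone cannot achieve this, because grids require separators of size $\Omega(\sqrt n)$. It would also be of interest to bound the number of cycles needed in Theorem 2. For transformations between Hamiltonian paths, reducing that number to zero is exactly the Akl–Islam–Meijer conjecture.
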